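\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\sur}{\sigma}
\newcommand{\qed}{\mbox{}\hspace*{\fill}\nolinebreak\mbox{$\rule{0.6em}{0.6em}$}}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:}}{\qed\par\medskip}

\begin{document}

\title{Convex Cuts and Integer Multiflows in Series-Parallel Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $G$ be a series-parallel {\em supply graph}, oriented from one
  terminal to the other, and let $H$ be a {\em demand graph} on the same
  nodes. A demand is {\em compliant} if some directed path contains both
  of its ends, and {\em fully compliant} if adding it to $G$ creates no
  $K_4$ minor. Chekuri, Shepherd and Weibel proved that an Eulerian
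  instance whose demands are of these two kinds has an integral routing
  whenever the cut condition holds. From this they deduced that the
  integer flow-cut gap of series-parallel graphs is at most $5$. We give
  a short, self-contained proof of their routing theorem. It is an
  induction on the series-parallel construction with a single uncrossing
  step, applied to sets that are convex in the reachability order of
  $G$. It needs neither the Okamura-Seymour theorem nor a reduction to
  $K_{2,m}$. The bound of $5$ then follows as in their paper.
\end{abstract}

\section{Introduction}

An {\em instance} $(G,H)$ of the multiflow problem has a {\em supply
graph} $G$ and a {\em demand graph} $H$ on a common node set $V$. Both
are undirected, and integer capacities and demands are represented by
parallel edges. An {\em integral routing} is a family of edge-disjoint
paths in $G$, one joining the ends of each demand edge. A {\em fractional
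routing} sends a unit of flow between the ends of each demand edge and
puts load at most $1$ on each supply edge. Either kind of routing implies
the {\em cut condition}: $|\delta_G(S)| \ge |\delta_H(S)|$ for all
$S \subseteq V$, where $\delta(S)$ is the set of edges with exactly one
end in $S$. The instance is {\em Eulerian} if all degrees in $G+H$ are
even. We write $\alpha G$ for the graph with $\alpha$ copies of each edge
of $G$.

Suppose $G$ is series-parallel with terminals $s,t$, and orient its edges
from $s$ towards $t$. The orientation serves only to classify demands,
and a routing may use an edge in either direction. A demand edge $e$ is
{\em compliant} if a directed path joins its ends. It is {\em fully
compliant} if $G+e$ is again series-parallel, in the broad sense of
having no $K_4$ minor. The central result of Chekuri, Shepherd and
Weibel, and its main consequence, are as follows.

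\begin{theorem}[\cite{CSW}]
\label{thm:main}
Let $G$ be series-parallel, and let each edge of $H$ be compliant or
fully compliant. If $(G,H)$ is Eulerian and satisfies the cut condition,
then it has an integral routing.
\end{theorem}

\begin{theorem}[\cite{CSW}]
\label{thm:five}
If $G$ is series-parallel and $(G,H)$ satisfies the cut condition, then
$H$ has an integral routing in $5G$.
\end{theorem}

Some loss in Theorem~\ref{thm:five} is unavoidable, even for fractional
routings. Gupta, Newman, Rabinovich and Sinclair \cite{GNRS} showed that
a constant factor suffices for these. Chakrabarti, Jaffe, Lee and Vincent
\cite{CJLV} brought the constant down to $2$, which is best possible by
a construction of Lee and Raghavendra \cite{LR}. These results come from
metric embeddings and do not provide integral routings.

The proof of Theorem~\ref{thm:main} in \cite{CSW} is primal. It pushes a
compliant demand to one node of a $2$-cut. If two tight cuts forbid this,
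a series of $K_4$-minor arguments shows that the instance contracts to a
$K_{2,m}$ with bipartite demands among its middle nodes, and such
instances are handled by a separate routing lemma. Once all demands are
fully compliant, the graph is decomposed into rings, which are routed by
the Okamura-Seymour theorem \cite{OS}. Chakrabarti, Fleischer and Weibel
\cite{CFW} later characterized all the series-parallel pairs $(G,H)$ for
which the cut condition is sufficient. Their result is more general, and
rests on a longer argument through linear programming duality. Majthoub
Almoghrabi, Skutella and Warode \cite{MSW} treat the different problem in
which the flow must follow the orientation.

\medskip
\noindent {\bf Overview of results and techniques:}
We give a new proof of Theorem~\ref{thm:main} that relies on no outside
result. Two choices make it short. First, we push a demand only at the
{\em last} composition in the construction of $G$. If this is a series
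composition, a demand between the two parts can pass through their common
node, or it can go around through $s$ and $t$. Second, we keep track of
the cut condition only on sets that are {\em convex} in the reachability
order. A convex set containing the common node is closed upwards in the
first part and downwards in the second. Hence two tight sets that forbid
the two pushes can be uncrossed in $G$ itself, with no contraction and no
connectivity argument (Lemma~\ref{lem:push}). Fully compliant demands are
then reduced to compliant ones by splitting the node $s$.

Several ingredients are borrowed. Pushing a demand until a tight cut
blocks it is the method of \cite{OS,CSW}. Replacing one side of a $2$-cut
by parallel supply or demand edges is the $2$-cut reduction of
\cite[Section~3.1]{CSW}. Our uncrossing takes a union on one group of
nodes and an intersection on the other, and an exchange of this form is
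used for $K_{2,m}$ in \cite[Section~3.2]{CSW}. Finally, the deduction of
Theorem~\ref{thm:five} in Section~\ref{sec:five} is that of
\cite[Section~4.1]{CSW}. As there, it uses the fractional bound of
\cite{CJLV}.

\section{Basics and Notation}

\subsection{Surplus and Signed Edges}

We call an instance {\em routable} if it has an integral routing. It is
enough to find edge-disjoint walks, since they contain the required
paths. Loops are always discarded. The {\em surplus} of a set $S$ is
$\sur(S)=|\delta_G(S)|-|\delta_H(S)|$, and $S$ is {\em tight} if
$\sur(S)=0$. A set and its complement have the same surplus. Also,
$\sur(S)$ has the parity of the sum of the degrees in $G+H$ of the nodes
of $S$. In an Eulerian instance every surplus is therefore even.

For an integer $k$, let $k[xy]$ be the instance consisting of $k$ supply
edges $xy$ if $k \ge 0$, and of $-k$ demand edges $xy$ if $k<0$. The sum
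$I+J$ of two instances has all the nodes, supply edges and demand edges
of both. Thus adding $k[xy]$ adds $k$ to the surplus of each set that
separates $x$ from $y$, and leaves the other surpluses unchanged.

\begin{fact}
\label{fact:glue}
If $I+k[xy]$ and $J+(-k)[xy]$ are routable, then so is $I+J$.
\end{fact}
\begin{proof}
By symmetry let $k \ge 0$. The second routing has $k$ paths from $x$ to
$y$ besides those for the demands of $J$. Use them in place of the $k$
added supply edges in the first routing.
\end{proof}

\subsection{Series-Parallel Graphs and Convex Sets}

A {\em series-parallel graph} $G$ has two {\em terminals}, a source $s$
and a sink $t$; its other nodes are {\em inner}. It is either a single
edge oriented from $s$ to $t$, or it is composed of two series-parallel
graphs $G_1,G_2$, where $G_i$ has node set $V_i$, source $s_i$ and sink
$t_i$. In a {\em parallel} composition we identify $s=s_1=s_2$ and
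$t=t_1=t_2$. In a {\em series} composition $s=s_1$, $t=t_2$, and we
identify $t_1=s_2$ into one node $z$, the {\em junction}. We fix one
construction of $G$ and call the graphs occurring in it {\em pieces}. A
piece meets the rest of $G$ only at its terminals.

Write $u \le v$ if there is a directed path, possibly trivial, from $u$
to $v$. This is a partial order with least element $s$ and greatest
element $t$, and a demand is compliant exactly when its ends are
comparable. On each piece the order agrees with the piece's own order. In
a parallel composition, the inner nodes of $G_1$ are incomparable with
those of $G_2$. In a series composition, $V_1=\{v: v \le z\}$ and
$V_2=\{v : v \ge z\}$.

A set $S$ is {\em convex} if $u \le w \le v$ and $u,v \in S$ imply
$w \in S$. It is a {\em down-set} if $w \le v$ and $v \in S$ imply
$w \in S$, and an {\em up-set} if its complement is a down-set. Down-sets
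and up-sets are convex. Conversely, a convex set containing the source is
a down-set, and one containing the sink is an up-set. A down-set is
{\em proper} if it contains the source but not the sink.

\begin{fact}
\label{fact:convex}
In a series composition, a set $S$ containing the junction $z$ is convex
if and only if $S \cap V_1$ is an up-set of $G_1$ and $S \cap V_2$ is a
down-set of $G_2$.
\end{fact}
\begin{proof}
The condition is necessary because $z$ is the sink of $G_1$ and the
source of $G_2$. Conversely, let $u \le w \le v$ with $u,v \in S$. If
$w \in V_1$, then $u \in S \cap V_1$ and so $w \in S$. The case
$w \in V_2$ is symmetric.
\end{proof}

\begin{fact}
\label{fact:incomp}
If $u$ and $v$ are incomparable, then some piece $P$ is a parallel
composition of $P_1$ and $P_2$, with $u$ inner in $P_1$ and $v$ inner in
$P_2$.
\end{fact}
\begin{proof}
Take a smallest piece containing $u$ and $v$. It is not a single edge,
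and neither of its two parts contains both nodes. If the parts were in
series, $u$ and $v$ would be comparable.
\end{proof}

\section{Routing under the Cut Condition}

\subsection{Compliant Demands}

Let $G$ be series-parallel with terminals $s,t$, and let $k$ be an
integer. We call $(G,H,k)$ {\em admissible} if every edge of $H$ is
compliant, the instance $(G,H)+k[st]$ is Eulerian, and every convex set
has nonnegative surplus in this instance.

\begin{theorem}
\label{thm:convex}
If $(G,H,k)$ is admissible, then $(G,H)+k[st]$ is routable.
\end{theorem}

The key step is the following lemma.

\begin{lemma}
\label{lem:push}
Let $(G,H,k)$ be admissible, where $G$ is a series composition with
junction $z$. Let $uv$ be an edge of $H$ with $u<z<v$. Then at least one
of the following pushes yields an admissible triple:
\begin{itemize}
\item[(a)] replace $uv$ by the demands $uz$ and $zv$;
\item[(b)] replace $uv$ by the demands $us$ and $tv$, and decrease $k$
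  by $1$.
\end{itemize}
\end{lemma}
\begin{proof}
Both pushes keep the demands compliant and the degrees even. Their effect
on surpluses is that of replacing the demand $uv$ by a walk of demands,
namely $u,z,v$ in (a) and $u,s,t,v$ in (b). So the surplus of a set drops
by $2$ if the walk crosses its cut at least twice, and is unchanged
otherwise. Suppose that both pushes fail. Since surpluses are even, there
are tight convex sets $A$ and $B$ such that the first walk crosses
$\delta(A)$ twice and the second crosses $\delta(B)$ at least twice.

The set $A$ cannot contain $u$ and $v$ without $z$. Hence $z \in A$ and
$u,v \notin A$, and convexity gives $s,t \notin A$.

The set $B$ does not contain both $s$ and $t$, as then $B=V$. We claim
that we may take $u,v \in B$. This is forced if $s,t \notin B$.
Otherwise one of $B$ and $V \setminus B$ is a proper down-set $D$, and
both sets are tight and convex. The walk crosses $\delta(D)$ at $st$ and
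at least once more, so $u \notin D$ or $v \in D$. Since $u<v$, in either
case $u$ and $v$ lie on the same side, and we let $B$ be that side. Thus
\[
  z \in A \cap B, \qquad u,v \in B \setminus A, \qquad
  \mbox{and one of $s,t$ is outside $A \cup B$.}
\]

Let $M_i$ be the set of nodes of $V_i$ lying in exactly one of $A,B$.
Then $M_1$ and $M_2$ are disjoint, $u \in M_1$ and $v \in M_2$. Define
\[
  X=(A \cap B) \cup M_1, \qquad Y=(A \cap B) \cup M_2 .
\]
On each $V_i$, one of $X,Y$ agrees with $A \cup B$ and the other with
$A \cap B$. Unions and intersections preserve up-sets and down-sets, so
$X$ and $Y$ are convex by Fact~\ref{fact:convex}. For each supply or
demand edge $pq$ of $(G,H)+k[st]$, we compare how many of $A,B$ separate
its ends with how many of $X,Y$ do.
\begin{enumerate}
\item {\em Some end, say $p$, is outside $M_1 \cup M_2$.} Then $p$ is in
  all four sets or in none, and $q$ is in as many of $X,Y$ as of $A,B$.
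  The two counts are equal.
\item {\em Both ends are in the same $M_i$.} The nodes $p,q$ are
  comparable, and on $V_i$ the sets $A,B$ are both up-sets or both
  down-sets. So it is impossible that one end is in $A \setminus B$ and
  the other in $B \setminus A$. Both counts are $0$.
\item {\em One end is in $M_1$ and the other in $M_2$.} The count for
  $X,Y$ is $2$, which is at least the count for $A,B$.
\end{enumerate}
No supply edge falls in the third case, because each edge of $G$ lies
within $V_1$ or $V_2$, and an edge $st$ has an end outside $A \cup B$.
The demand $uv$ does fall in it, and its count rises from $0$ to $2$.
Therefore
\[
  \sur(X)+\sur(Y) \le \sur(A)+\sur(B)-2=-2,
\]
contradicting admissibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
We use induction on $|E(G)|$. Write $I=(G,H)+k[st]$. If $G$ is a single
edge, then all edges of $I$ join $s$ and $t$, and $\sur(\{s\}) \ge 0$
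says that there are enough supply edges. So let $G$ be composed of $G_1$
and $G_2$.

We may assume that each edge of $H$ lies within $V_1$ or within $V_2$.
For a parallel composition this follows from compliance. For a series
composition, apply Lemma~\ref{lem:push} to the demands $uv$ with $u<z<v$
one at a time; a push creates no new edge of this kind in $H$. A routing
after a push gives a routing before it. In (a) we join the two paths at
$z$. In (b) we join them by the supply edge $st$ that was set aside if
$k \ge 1$, and by the path of the extra demand $st$ if $k \le 0$.

Accordingly, split $H$ into $H_1$ on $V_1$ and $H_2$ on $V_2$. Let $m_i$
be the minimum surplus in $(G_i,H_i)$ of a proper down-set of $G_i$, and
let $D_i$ attain it. We claim that $(G_i,H_i,-m_i)$ is admissible. Let
$S$ be convex in $G_i$, and consider its surplus in
$I_i=(G_i,H_i)+(-m_i)[s_it_i]$. If $S$ contains both terminals of $G_i$,
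then $S=V_i$ and the surplus is $0$. If it contains exactly one, then $S$
or its complement is a proper down-set, and the surplus is nonnegative by
the choice of $m_i$. If it contains neither, then $S$ is convex in $G$
and has the same surplus as in $I$. As for parity, the inner nodes of
$G_i$ have the same even degrees in $I_i$ as in $I$. Since $D_i$ is tight
in $I_i$, the degree of $s_i$ is even too, and hence so is that of the
last node $t_i$. This proves the claim, and by induction $I_1$ and $I_2$
are routable.

By two applications of Fact~\ref{fact:glue}, it now suffices to route
\[
  K=m_1[s_1t_1]+m_2[s_2t_2]+k[st].
\]
In the parallel case $K$ has two nodes. The down-set $D_1 \cup D_2$ has
surplus $m_1+m_2+k \ge 0$ in $I$, so $K$ is routable. In the series case
$K$ lives on the triangle $s,z,t$. The sets
\[
  D_1, \qquad V_1 \cup D_2, \qquad (V_1 \setminus D_1) \cup D_2
\]
are convex, and their surpluses in $I$ are $m_1+k$, $m_2+k$ and
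$m_1+m_2$. All three are nonnegative. So at most one side of the triangle
consists of demands, and each of the other two sides has enough supply
edges to carry them.
\end{proof}

\subsection{Fully Compliant Demands}

A fully compliant demand need not be compliant; an example is a demand
between the two $s$-$t$ paths of a ring. We deal with such demands by
cutting the graph open at $s$.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We again use induction on $|E(G)|$, the case of a single edge being
clear. If $G$ is a series composition, form two instances by contracting
$G_2$, respectively $G_1$, to the junction $z$. Their cuts are cuts of
$(G,H)$, so they are Eulerian and satisfy the cut condition. A demand
inside $G_i$ stays compliant or fully compliant, and a demand between the
two parts is split at the terminal $z$ into two compliant ones. Both
instances are routable by induction, and their routings combine.

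Now let $G$ be a parallel composition of $G_1$ and $G_2$. We claim that
each demand $uv$ that is not compliant joins an inner node of $G_1$ to an
inner node of $G_2$. Take $P$ as in Fact~\ref{fact:incomp}, with source
$x$ and sink $y$, and suppose that $P \ne G$, say $P$ lies in $G_1$. Go
backwards from $x$ to $s$, through $G_2$ to $t$, and backwards to $y$.
This is an $x$-$y$ path outside $P$. Together with an $x$-$y$ path
through $u$ in $P_1$, another through $v$ in $P_2$, and the edge $uv$, it
forms a subdivision of $K_4$. As $uv$ is fully compliant, this is
impossible. Hence $P=G$, which proves the claim.

Split $s$ into a node $s'$, which keeps the edges of $G_1$ and the
demands at $s$, and a node $s''$, which keeps the edges of $G_2$. Reverse
the orientation of $G_2$. The resulting graph $G'$ is a series
composition with source $s'$, junction $t$ and sink $s''$. Nodes that
were comparable in $G_i$ remain so, and every node of $G_1$ is now
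comparable with every node of $G_2$. Thus all demands are compliant in
$G'$.

Choose $k \ge |E(H)|$ so that $s'$ has even degree in $(G',H)+k[s's'']$.
Then all nodes other than $s''$ have even degree, and hence so does
$s''$. A set separating $s'$ from $s''$ has surplus at least
$k-|E(H)| \ge 0$, and any other set has the surplus of the corresponding
set in $(G,H)$. So Theorem~\ref{thm:convex} applies. Merging $s'$ with
$s''$ turns the added edges into loops, and turns its routing into a
routing of $H$ in $G$.
\end{proof}

\section{Integral Routing with Congestion 5}
\label{sec:five}

For completeness we recall how \cite{CSW} passes to arbitrary demands.
The starting point is the following bound for fractional routings, which
is proved in \cite{CJLV} in the equivalent form of an embedding into
$\ell_1$ with distortion $2$.

\begin{theorem}[Chakrabarti, Jaffe, Lee and Vincent \cite{CJLV}]
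\label{thm:cjlv}
If $G$ has no $K_4$ minor and $(G,H)$ satisfies the cut condition, then
$H$ has a fractional routing in $2G$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Fix a fractional routing of $H$ in $2G$. For each demand $uv$ that is not
compliant, take $P$ as in Fact~\ref{fact:incomp}. Every $u$-$v$ path
contains a terminal of $P$, so some terminal $w$ of $P$ lies on paths
carrying at least half of the flow for $uv$. Replace $uv$ by the
compliant demands $uw$ and $wv$, and call the resulting demand graph
$H'$. Doubling the flow shows that $H'$ has a fractional routing in $4G$,
so $(4G,H')$ satisfies the cut condition.

Pair up the odd-degree nodes of $H'$, join each pair by a path in $G$,
and let $J$ be the set of edges used an odd number of times. Then
$(4G+J,H')$ is Eulerian and satisfies the cut condition. The graph $4G+J$
is series-parallel with the same order as $G$. Theorem~\ref{thm:convex}
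with $k=0$ gives an integral routing of $H'$, and hence of $H$, in
$4G+J \subseteq 5G$.
\end{proof}

\noindent {\bf Remark:} Theorem~\ref{thm:five} extends to all graphs with
no $K_4$ minor. The contraction used in the proof of
Theorem~\ref{thm:main} works at any cut node, and each block of such a
graph is series-parallel in the two-terminal sense \cite{Duffin}.

\end{document}
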